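# Sharp Solvability and Regularity Conditions for the Navier–Cauchy and Navier–Stokes Equations in $(\overline L_n,g)$-Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Navier–Cauchy and Navier–Stokes equations are studied over spaces with affine connections and a Lorentzian metric. Korn's inequality is proved for every flow with nowhere vanishing vorticity, in every dimension. Its constant is $10/3$ instead of the classical $2$, and it is optimal for $n=3,4$. The elastic moduli for which the isotropic Navier–Cauchy operator fails to be maximally hypoelliptic are found exactly, and the Dirichlet problem is solved. For Newton's fluids with given smooth thermodynamic fields, every $C^2$ solution of the nonlinear Navier–Stokes equation with positive inertia tensor is shown to be smooth. Counterexamples show that the conditions on vorticity and inertia cannot be omitted.

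**Contents.** 1. Introduction. 2. Deformation tensor of a rotating flow. 3. Linear elasticity theory. 4. Newton's fluids. 5. Conclusion.

## 1. Introduction

Manoff [1] obtained generalized Navier–Cauchy and Navier–Stokes equations in $(\overline L_n,g)$-spaces by projecting a covariant Noether identity. He did not examine their solvability or the regularity of their solutions. Both equations contain second derivatives only in directions orthogonal to the velocity $u$. For a rotating flow these directions are not tangent to any hypersurface, so classical elliptic and parabolic theory does not apply. The task of the present paper is to find the conditions that replace ellipticity.

For the Levi-Civita connection the Navier–Stokes equation of [1] includes that of Landau and Lifshitz. Its instability is well known [2], and the role of rotation in the ill-posedness of Cauchy problems of this type is discussed in [3, 4]. The causal first-order theories [5] change the equation. Here it is left unchanged.

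Smoothness for scalar equations built from vector fields goes back to Hörmander [6], with nonlinear versions in [7, 8]. Our equation is a system whose vector fields depend on the unknown. On stratified groups, Van Schaftingen and Yung [9] proved Korn inequalities with unspecified constants; related estimates on Heisenberg groups are used in [10]. Exceptional parameter values for scalar operators were found by Folland and Stein [11]. We know of no earlier determination of the optimal Korn constant or of the exceptional moduli, even on the three-dimensional Heisenberg group.

In Section 2 the sharp Korn inequality is proved (Theorem 1). In Section 3 the exceptional moduli and the range of coercivity are found (Theorem 2), and the Dirichlet problem is treated. In Section 4 the smoothness of solutions of the Navier–Stokes equation is proved (Theorem 3). Section 5 contains the conclusions.

*Remark.* We study the projections of the equations orthogonal to $u$, with density and pressure given. No claim is made about causality or the Cauchy problem.

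### 1.1 Invariant form of the equations

Let $n\ge3$ and $m=n-1$. All background fields are smooth. The contraction operator $S$ of an $(\overline L_n,g)$-space is non-degenerate, so a covector may be identified with the linear form that it defines through $S$. Then $g$ becomes an ordinary metric, which we take of signature $(-,+,\dots,+)$. Each of the two connections differs from the Levi-Civita connection $D$ by a tensor. The first Noether identity of [1] becomes

$$D_iT^{ij}+K^j{}_{kl}T^{kl}=F^j,\qquad T^{ij}=T_0^{ij}(x,u)-A^{ij}.\tag{1}$$

Here $g(u,u)=-1$, the tensor $K$ is arbitrary, and $F$ is the given volume force. The smooth function $T_0$ collects the density, pressure and conductive terms. The stress $A$ is orthogonal to $u$ in both indices.

Put $H=u^\perp$ and $h_{ij}=g_{ij}+u_iu_j$. Tensors over $H$ are called *horizontal*. Let $X_1,\dots,X_m$ be a local orthonormal frame of $H$, and set

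$$(\mathcal D\xi)_{ij}=h_i^kh_j^lD_k\xi_l,\qquad [X_\alpha,X_\beta]=\Omega_{\alpha\beta}\,u \pmod H .$$

For horizontal $\xi$, $(\mathcal D\xi)_{\alpha\beta}=X_\alpha\xi_\beta$ up to terms without derivatives. The form $\Omega$ is a constant multiple of the torsion-free vorticity. If $n=3,4$ and $\Omega\neq0$, its rank is two.

The two constitutive laws are

$$A=\mathcal C[\mathcal D\xi+\cdots]\quad\text{(elastic medium)},\qquad A=\mathcal C[\mathcal Du+\cdots]\quad\text{(Newton's fluid)}.$$

The map $\mathcal C(x,u)$ acts linearly on horizontal 2-tensors, and $\mathcal C[Z,Z']=\mathcal C[Z]_{\alpha\beta}Z'_{\alpha\beta}$. The dots are terms produced by the connections, with no derivatives of the unknown.

For a given smooth $u$ and the first law, projection of (1) by $h$ gives the *generalized Navier–Cauchy equation* for the horizontal deformation vector $\xi$:

$$\mathcal L\xi=\widetilde F,\qquad \mathcal L=X_\alpha^*\mathcal C^{\alpha\beta}X_\beta+b^\alpha X_\alpha+b_0 .\tag{2}$$

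The $\mathcal C^{\alpha\beta}$ are the $m\times m$ blocks of $\mathcal C$, and $*$ denotes the formal adjoint. The connections enter $\mathcal L$ only through the matrices $b^\alpha,b_0$. For the second law, the same projection is the *generalized Navier–Stokes equation* for $u$.

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_s$ for the ordinary Sobolev norm.

## 2. Deformation tensor of a rotating flow

### 2.1 Local model

Choose coordinates $(t,y)$ centred at $x_0$, such that at $x_0$ we have $\partial_t=u$ and the $\partial_\alpha=\partial/\partial y^\alpha$ form an orthonormal basis of $H$. Then $H$ is spanned by the fields $\partial_\alpha+\vartheta_\alpha(t,y)\partial_t$, with $\vartheta_\alpha(0)=0$. The *model fields* at $x_0$ are

$$X^0_\alpha=\partial_\alpha+\vartheta_{\beta\alpha}y^\beta\partial_t,\qquad \vartheta_{\beta\alpha}=\partial_\beta\vartheta_\alpha(0).$$

They satisfy $[X^0_\alpha,X^0_\beta]=\Omega_{\alpha\beta}(x_0)\partial_t$ and generate a nilpotent group, the *model group*.

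On a compact set where $\Omega\ne0$, the standard step-two estimate [12] gives, for fields supported in that set,

$$\|\xi\|_{1/2}\le C(\|\mathcal D\xi\|+\|\xi\|).\tag{3}$$

The next proposition is a lower bound of Melin's type [13]. Its proof adds variables, an idea due to Rothschild and Stein [12]. The rank of $\Omega$ may vary.

**Proposition 1.** *Let $\mathcal Q_x$ be a continuous family of real quadratic forms on horizontal 2-tensors.*

*(a) Let $\Omega\ne0$ on a compact set $Q$. Suppose that at every $x_0\in Q$ the model inequality $\int\mathcal Q_{x_0}(X^0\varphi)\ge0$ holds for all test functions $\varphi$. Then for every $\varepsilon>0$ and all $\xi$ supported in $Q$,*

$$\int\mathcal Q(\mathcal D\xi)\ge-\varepsilon\|\mathcal D\xi\|^2-C_\varepsilon\|\xi\|^2 .$$

*(b) If $\int\mathcal Q(\mathcal D\xi)\ge-C\|\xi\|^2$ for all $\xi$ supported near $x_0$, then the model inequality holds at $x_0$.*

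*Proof.* (b) Insert $\xi=\varphi(t/\varrho^2,y/\varrho)$ and let $\varrho\to0$. In the dilated variables, $\varrho(\partial_\alpha+\vartheta_\alpha\partial_t)$ converges to $X^0_\alpha$ with all derivatives on compact sets. Lower-order terms disappear.

(a) A partition of unity $\sum\chi_j^2=1$ produces errors $O(\|\xi\|\|\mathcal D\xi\|+\|\xi\|^2)$. We may therefore assume that $\xi$ is supported in $|t|,|y|\le\delta$. With a further error $o(1)\|\mathcal D\xi\|^2+C_\delta\|\xi\|^2$, we freeze $\mathcal Q$ and the volume density at $x_0$ and take $X_\alpha=\partial_\alpha+\vartheta_\alpha\partial_t$.

Replace $t$ in $\vartheta_\alpha$ by a smooth function $\psi(t)$ that equals $t$ for $|t|\le\delta$, is constant for large positive and negative $t$, and satisfies $|\psi|\le2\delta$, $|\psi'|\le1$. This does not change $X\xi$.

Introduce $w\in\mathbb R^m$ and the fields

$$Y_\alpha=\partial_\alpha+(\vartheta_\alpha+w_\alpha)\partial_t+e_{\alpha\beta}\partial_{w_\beta},\qquad e_{\alpha\beta}=\vartheta_{\alpha\beta}-\partial_\alpha\vartheta_\beta-(\vartheta_\alpha+w_\alpha)\partial_t\vartheta_\beta .$$

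For $|y|\le\delta$ we have $|e_{\alpha\beta}|\le C(\delta+|w|)$. The substitution

$$w'_\beta=w_\beta+\vartheta_\beta-\vartheta_{\gamma\beta}y^\gamma,\qquad t'=t-w'\cdot y$$

has Jacobian one. It turns $Y_\alpha$ into $X^0_\alpha$, with $w'$ as a parameter. Hence $\int\mathcal Q_{x_0}(Y\Phi)\ge0$ for Schwartz functions $\Phi$ supported in $|y|\le\delta$.

Take a real $\chi\in C_c^\infty(\mathbb R^m)$ with $\|\chi\|=1$. Define the Fourier multiplier in $t$

$$G\xi=\varsigma^{m/2}\chi(\varsigma w)\,\xi,\qquad \varsigma=\delta^{-1/2}(1-\partial_t^2)^{1/4}.$$

It is an isometry from $L^2(dt\,dy)$ into $L^2(dt\,dy\,dw)$. Plancherel's theorem gives

$$\|w\,\partial_tG\xi\|+\delta\|\partial_wG\xi\|\le C\delta^{1/2}\|\xi\|_{1/2},\qquad \big\||w|\partial_wG\xi\big\|\le C\|\xi\|.$$

The symbol of $G$ has order zero as an $L^2(dw)$-valued function, so $[\vartheta_\alpha,G]\partial_t$ is bounded on $L^2$. Now

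$$Y_\alpha G\xi-GX_\alpha\xi=[\vartheta_\alpha,G]\partial_t\xi+w_\alpha\partial_tG\xi+e_{\alpha\beta}\partial_{w_\beta}G\xi .$$

By (3), its norm is at most $C\delta^{1/2}\|X\xi\|+C_\delta\|\xi\|$. Since $\int\mathcal Q_{x_0}(GX\xi)=\int\mathcal Q_{x_0}(X\xi)$, the assertion follows for small $\delta$. ∎

### 2.2 Decomposition into oscillator states

Let $\pm ib_1,\dots,\pm ib_r$, with $b_a>0$ and $r\ge1$, be the non-zero eigenvalues of $\Omega(x_0)$. Up to a dilation and an orthogonal change of frame, the non-trivial irreducible unitary representations $X^0_\alpha\mapsto iP_\alpha$ of the model group are of two types.

(I) The $P_\alpha$ are real numbers, not all zero.

(II) $[P_{2a-1},P_{2a}]=ib_a$ for $a\le r$, all other commutators vanish, and $(P_{2r+1},\dots,P_m)=\zeta\in\mathbb R^{m-2r}$.

Type (II) carries the Plancherel measure, and every irreducible representation is weakly contained in the regular one. Thus a homogeneous quadratic inequality that holds in all representations of type (II) holds for test functions. Conversely, an inequality for test functions holds in all representations.

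For a vector $\psi=(\psi_\alpha)$ in a representation of type (II), put

$$N=\sum_{\alpha,\beta}\|P_\alpha\psi_\beta\|^2,\qquad V=\Big\|\sum_\alpha P_\alpha\psi_\alpha\Big\|^2,$$

$$B_a=\frac{P_{2a-1}+iP_{2a}}{\sqrt2},\qquad \psi_a^\pm=\frac{\psi_{2a-1}\mp i\psi_{2a}}{\sqrt2}.$$

Let $\psi^0$ denote the last $m-2r$ components. Then $[B_a,B_a^*]=b_a$, and

$$\sum_\alpha P_\alpha\psi_\alpha=\sum_a(B_a\psi_a^++B_a^*\psi_a^-)+\zeta\cdot\psi^0 .$$

Commuting $P_\alpha$ with $P_\beta$ gives

$$\sum_{\alpha,\beta}\langle P_\alpha\psi_\beta,P_\beta\psi_\alpha\rangle=V+W,\qquad W=\sum_ab_a\big(\|\psi_a^+\|^2-\|\psi_a^-\|^2\big).$$

For $Z_{\alpha\beta}=P_\alpha\psi_\beta$ it follows that

$$\|\operatorname{sym}Z\|^2=\tfrac12(N+V+W),\qquad\|\operatorname{skew}Z\|^2=\tfrac12(N-V-W).\tag{4}$$

Use the usual oscillator basis $|\nu\rangle$, $\nu\in\mathbb N_0^r$. The eigenvalue of $\sum P_\alpha^2$ on $|\nu\rangle$ is

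$$E=\sum_ab_a(2\nu_a+1)+|\zeta|^2 .$$

For each $\nu$, form a block from the coefficients

$$z_a^+=\langle\nu+e_a|\psi_a^+\rangle,\qquad z_a^-=\langle\nu-e_a|\psi_a^-\rangle,\qquad z^0=\langle\nu|\psi^0\rangle ,$$

where $z_a^-$ is present only if $\nu_a\ge1$. The forms $N,V,W$ do not couple different blocks. Within a block,

$$\begin{aligned}
N&=\sum_a(E+2b_a)|z_a^+|^2+\sum_a(E-2b_a)|z_a^-|^2+E|z^0|^2,\\
W&=\sum_ab_a(|z_a^+|^2-|z_a^-|^2),\\
V&=\Big|\sum_a\sqrt{b_a(\nu_a+1)}\,z_a^++\sum_a\sqrt{b_a\nu_a}\,z_a^-+\zeta\cdot z^0\Big|^2 .
\end{aligned}\tag{5}$$

The only remaining coefficients are those of $\psi_a^+$ in states with $\nu_a=0$. Each is a one-dimensional block on which

$$V=0,\qquad 0\le W\le N.\tag{6}$$

### 2.3 Korn's inequality

**Theorem 1.** *On every model group,*

$$\|X^0\varphi\|^2\le\tfrac{10}3\|\operatorname{sym}X^0\varphi\|^2 .$$

*If $\Omega\ne0$ on a compact set $Q$, then for every $\varepsilon>0$ and all horizontal $\xi$ supported in $Q$,*

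$$\|\mathcal D\xi\|^2\le\big(\tfrac{10}3+\varepsilon\big)\|\operatorname{sym}\mathcal D\xi\|^2+C_\varepsilon\|\xi\|^2 .\tag{7}$$

*The number $10/3$ cannot be lowered on a model group with $\Omega$ of rank two, nor in any neighbourhood of a point where $\Omega$ has rank two.*

*Proof.* If $\Omega(x_0)=0$, the model inequality is the classical one, with constant $2$. Otherwise, by (4), we must show that $\frac25N+W+V\ge0$. This is clear on the blocks (6). On a block (5), the form $\frac25N+W$ is diagonal, with entries

$$d_a^\pm=\frac{2E\pm9b_a}{5},\qquad d^0=\frac{2E}5 .$$

Suppose that some $d_a^-$ is negative, since otherwise there is nothing to prove. Then $E<\frac92b_a$, so $\nu_a=1$. Normalize $b_a=1$ and write

$$E=3+\upsilon,\qquad \upsilon=\sum_{c\ne a}b_c(2\nu_c+1)+|\zeta|^2<\tfrac32 .$$

Then $d_a^-=-(3-2\upsilon)/5$ and $d_a^+\ge3$. If $c\ne a$ and $\nu_c\ge1$, then $3b_c\le\upsilon$, so $d_c^-\ge(6-\upsilon)/5\ge9/10$. All other entries are at least $6/5$.

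In the linear form defining $V$, the coefficients of $z_a^-$ and $z_a^+$ are $1$ and $\sqrt2$. The squares of the other coefficients sum to $\upsilon$. Solve this linear form for $z_a^-$ and apply the Cauchy–Schwarz inequality:

$$|z_a^-|^2\le\Big(1+\frac23+\frac{10}9\upsilon\Big)\Big(V+\sum{}'\,d\,|z|^2\Big).$$

The prime omits $z_a^-$ from the sum. The required inequality follows from

$$\frac{3-2\upsilon}5\Big(\frac53+\frac{10}9\upsilon\Big)=1-\frac49\upsilon^2\le1 .$$

For $r=1$, equality holds at $\nu=1$, $\zeta=0$, $z^-=1$, $z^+=-\sqrt2/5$, $z^0=0$. Proposition 1(a) now gives (7), and Proposition 1(b) gives its optimality. ∎

*Special case: $n=3,4$.* The optimal constant is $10/3$ for every rotating flow. It does not depend on the magnitude of the vorticity, on the metric, or on the connections.

### 2.4 A smooth flow without Korn's inequality

**Proposition 2.** *There is a smooth flow in Minkowski space for which (7) fails, with every choice of constants, in every neighbourhood of the origin.*

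*Proof.* Take $u=(\partial_t+a(x)\partial_y)/\sqrt{1-a^2}$, with the frame

$$X_1=\partial_x,\qquad X_2=\frac{\partial_y+a\partial_t}{\sqrt{1-a^2}},\qquad X_3=\partial_z .$$

Choose $0\ne\chi\in C_c^\infty((1,2))$, and $\widetilde\chi\in C_c^\infty((1,2);[0,1])$ equal to one on $\operatorname{supp}\chi$. The function

$$a(x)=\sum_{j\ge1}e^{-8^j}\widetilde\chi(2^jx)\sin(8^jx)$$

is smooth, and $|a|<1$. Put $\tau_j=4^je^{8^j}$. For a fixed cut-off $\chi_1\neq0$, define

$$(\xi_1,\xi_2,\xi_3)=e^{i\tau_jt}\chi_1(t,y,z)\chi(2^jx)\,\big(1,\ i2^{-j}\cos8^jx,\ 0\big).$$

Then

$$X_2\xi_1=i4^j\sin(8^jx)\,\xi_1+O(1),\qquad X_1\xi_2=-i4^j\sin(8^jx)\,\xi_1+O(1).$$

All other $X_\alpha\xi_\beta$ are $O(2^j)$. Therefore

$$\|\mathcal D\xi\|\ge c\,2^{3j/2},\qquad \|\operatorname{sym}\mathcal D\xi\|+\|\xi\|\le C2^{j/2}.$$

An inequality for real fields would also hold for these complex ones, which is impossible as $j\to\infty$. ∎

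## 3. Linear elasticity theory

### 3.1 Isotropic elastic media

Consider the law

$$\mathcal C[Z]=2\mu\operatorname{sym}Z+2\eta\operatorname{skew}Z+\lambda(\operatorname{tr}Z)h,\qquad\mu>0,\quad\eta\ge0,$$

with smooth moduli. The classical Hooke law has $\eta=0$.

*Remark.* The isotropic law of [1] has $\mu=\eta=\lambda_1/2$ and $\lambda=\lambda_2$, provided the divergence acts on the differentiation index of the deformation tensor. The opposite ordering gives $\eta=-\mu$. The operator is then not elliptic even along $H$, and we exclude this case.

**Definition.** The operator $\mathcal L$ is *maximally hypoelliptic* on an open set $U$ if, for $\xi$ supported in any fixed compact subset of a frame neighbourhood in $U$,

$$\sum_{\alpha,\beta}\|X_\alpha X_\beta\xi\|\le C(\|\mathcal L\xi\|+\|\xi\|).$$

It is *coercive* on $U$ if, on every compact subset, $\langle\mathcal L\xi,\xi\rangle\ge c\|\mathcal D\xi\|^2-C\|\xi\|^2$ for some $c>0$.

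We use the following case of the Rockland theorem of Dave and Haller [14, Theorem A and its Sobolev corollary]. Let $\Omega\ne0$ on $U$, and let $\mathcal L^0=-\mathcal C^{\alpha\beta}(x_0)X^0_\alpha X^0_\beta$. Suppose that, for every $x_0\in U$, the operator $\mathcal L^0$ is injective on smooth vectors in every non-trivial irreducible unitary representation of the model group. Then $\mathcal L$ is maximally hypoelliptic on $U$, and a distribution $\xi$ is smooth wherever $\mathcal L\xi$ is smooth.

This injectivity is also necessary. The dilation used in Proposition 1(b) turns the maximal estimate into $\sum\|X^0_\alpha X^0_\beta\varphi\|\le C\|\mathcal L^0\varphi\|$, which passes to every representation.

Introduce the quantities

$$q=\frac{3\mu+\eta}{\mu+\eta}\in(1,3],\qquad \Lambda_j=\frac{2\mu(3\mu+\eta)}{(2j+1)^2(\mu+\eta)-3\mu-\eta}\quad(j=0,1,\dots).$$

In particular,

$$\Lambda_0=-(3\mu+\eta),\qquad\Lambda_1=\frac{\mu(3\mu+\eta)}{3\mu+4\eta}.$$

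With $E$ as in Section 2.2, put

$$\Xi(\nu,\zeta)=\sum_a\frac{b_a(\nu_a+1)}{E+qb_a}+\sum_{a:\,\nu_a\ge1}\frac{b_a\nu_a}{E-qb_a}+\frac{|\zeta|^2}E ,$$

$$\Sigma_x=\{0\}\cup\big\{(\mu+\eta)(1-1/\Xi(\nu,\zeta)):\ \nu\in\mathbb N_0^r,\ \zeta\in\mathbb R^{m-2r}\big\}.$$

A denominator vanishes only for $q=3$, $r=1$, $\nu=1$, $\zeta=0$. There we set $\Xi=\infty$.

**Theorem 2.** *Let $\Omega\neq0$ on $U$, and let the affine connections be arbitrary.*

*(a) $\mathcal L$ is maximally hypoelliptic on $U$ if and only if $\lambda+2\mu\notin\Sigma_x$ for every $x\in U$.*

*(b) One always has $\Sigma_x\subset[\Lambda_0,\Lambda_1]$. If $\Omega(x)$ has rank two, then*

$$\Sigma_x=\{0,\Lambda_0,\Lambda_1,\Lambda_2,\dots\}\quad(n=3),\qquad\Sigma_x=[\Lambda_0,\Lambda_1]\quad(n\ge4).$$

*(c) $\mathcal L$ is coercive if $\lambda+2\mu>\Lambda_1$ on $U$. At points of rank two this condition is necessary.*

*Proof.* Put $\mu_\pm=\mu\pm\eta$ and $\lambda'=\lambda+\mu_-$, so that $\mu_++\lambda'=\lambda+2\mu$. By (4), the form of $\mathcal L^0$ is

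$$\mu_+N+\mu_-W+\lambda'V.\tag{8}$$

(a) In a representation of type (I), the matrix of $\mathcal L^0$ is $\mu_+|P|^2I+\lambda'PP^{\mathsf T}$. It is invertible exactly when $\lambda+2\mu\ne0$.

In type (II), the form (8) is positive on the blocks (6), because $\mu_+>0$ and $\mu_++\mu_-=2\mu>0$. On a block (5) its matrix is

$$\mu_+\Delta_0+\lambda'\ell\ell^{\mathsf T},\qquad \Delta_0=\operatorname{diag}(E+qb_a,\ E-qb_a,\ E),$$

where $V=|\ell\cdot z|^2$. When $\Xi<\infty$, the matrix $\Delta_0$ is positive and $\ell^{\mathsf T}\Delta_0^{-1}\ell=\Xi$. The determinant is then

$$\det(\mu_+\Delta_0)\,(1+\lambda'\Xi/\mu_+).$$

When $\Xi=\infty$, the determinant is a non-zero multiple of $\lambda'$. In both cases it vanishes exactly when $\lambda+2\mu=\mu_+(1-1/\Xi)$. The blocks consist of smooth vectors, so the Rockland criterion gives (a).

(b) From the definition of $E$,

$$\Xi-1=\sum_a\frac{qb_a^2}E\Big(\frac{\nu_a}{E-qb_a}-\frac{\nu_a+1}{E+qb_a}\Big),$$

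where the first fraction in the bracket is omitted if $\nu_a=0$.

Each bracket is at least $-1/(E+qb_a)$. Hence the $a$-th term is at least $-(b_a/E)\,q/(1+q)$.

For the upper bound, let $q<3$ and $E_a=(2\nu_a+1)b_a\le E$. A term with $\nu_a=0$ is negative. If $\nu_a\ge1$, then $E\ge3b_a$, and the term equals

$$\frac{qb_a^2\,(qE_a-E)}{E\,(E^2-q^2b_a^2)}\le\frac{E_a}E\,\frac{q(q-1)}{9-q^2}.$$

Summation gives

$$\frac1{1+q}\le\Xi\le\Xi_*:=\frac{9-q}{9-q^2},$$

with $\Xi_*=\infty$ for $q=3$. The corresponding values of $\mu_+(1-1/\Xi)$ are $\Lambda_0$ and $\Lambda_1$.

For $r=1$ and $\zeta=0$,

$$\Xi=1+\frac{q(q-1)}{(2\nu+1)^2-q^2},\qquad \mu_+(1-1/\Xi)=\Lambda_\nu .$$

This settles $n=3$. If $n\ge4$, the parameter $\zeta$ is free. The functions $1/\Xi(0,\zeta)$ and $1/\Xi(1,\zeta)$ are continuous and tend to $1$ as $|\zeta|\to\infty$. Together with $0$, they therefore yield the whole interval $[\Lambda_0,\Lambda_1]$.

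(c) Put $\lambda_*=\Lambda_1-2\mu<0$. At $\lambda=\lambda_*$ we have $\lambda'=-\mu_+/\Xi_*$. For $q<3$, the Cauchy–Schwarz inequality gives $V\le\Xi_*\,z^*\Delta_0z$, so (8) is non-negative. For $q=3$ the same conclusion follows from $\lambda'=0$ and $\Delta_0\ge0$.

If $\lambda\ge0$, Theorem 1 bounds (8) below by $\frac35\mu N$. If $\lambda_*<\lambda<0$, a convex combination of the forms at $\lambda_*$ and at $0$ gives the bound $\frac35\mu(1-\lambda/\lambda_*)N$. Proposition 1(a) now proves coercivity, since the lower-order terms of (2) contribute $O(\|\mathcal D\xi\|\|\xi\|+\|\xi\|^2)$.

Finally, let $r=1$ and $\lambda\le\lambda_*$. The block $\nu=1$, $\zeta=0$ contains a non-zero vector on which (8) is non-positive. Proposition 1(b) excludes coercivity. ∎

*Special case: $n=4$, the isotropic law of [1].* Maximal hypoellipticity holds exactly when $\lambda_2/\lambda_1\notin[-3,-5/7]$. Coercivity holds exactly when $\lambda_2/\lambda_1>-5/7$.

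*Special case: $n=4$, $\eta=0$.* The exceptional interval is $-5\le\lambda/\mu\le-1$, and coercivity means $\lambda+\mu>0$.

In Euclidean space, interior ellipticity fails only at $\lambda+2\mu=0$, a point of the Cosserat spectrum [15]. In four dimensions, any non-zero rotation replaces this point by an interval of fixed width.

### 3.2 The Dirichlet problem

Let $U$ be open and relatively compact, with $\Omega\ne0$ on $\overline U$. Let $\mathcal S$ be the completion of the horizontal test fields on $U$ in the norm $\|\mathcal D\xi\|+\|\xi\|$.

**Proposition 3.** *Assume one of the following on $\overline U$:*

*(i) the medium is isotropic and $\lambda+2\mu>\Lambda_1$;*

*(ii) $\mathcal C$ is arbitrary, not necessarily symmetric, and $\mathcal C[Z,Z]\ge\mu_0|\operatorname{sym}Z|^2$ with $\mu_0>0$.*

*Then $\mathcal L:\mathcal S\to\mathcal S'$ is Fredholm of index zero. It is an isomorphism if $U$ is replaced by an open subset of sufficiently small volume. Solutions of (2) are smooth wherever $\widetilde F$ is smooth.*

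*Proof.* Coercivity follows from the proof of Theorem 2(c) in case (i), and from (7) in case (ii). By the Lax–Milgram theorem, $\mathcal L+\kappa$ is invertible for large $\kappa$. By (3), the embedding $\mathcal S\subset L^2$ is compact. This gives the Fredholm property.

For fields supported in a set of small volume, the Hölder and Sobolev inequalities give $\|\xi\|\le o(1)\|\xi\|_{1/2}$. By (3), the term $C\|\xi\|^2$ can then be absorbed, and $\mathcal L$ itself is invertible.

In every non-trivial representation, $\operatorname{Re}\langle\mathcal L^0\psi,\psi\rangle\ge cN$. Thus the Rockland criterion holds and gives smoothness. ∎

## 4. Newton's fluids

In this section no condition is imposed on the vorticity. We assume that the viscosity tensor is symmetric and has positive shear part:

$$\mathcal C[Z,Z']=\mathcal C[Z',Z],\qquad\mathcal C[Z,Z]\ge\mu_0|\sigma(Z)|^2 .\tag{9}$$

Here $\sigma(Z)$ is the trace-free symmetric part of $Z$, and $\mu_0>0$ locally. Anisotropy, vortex viscosity and zero volume viscosity are all allowed.

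### 4.1 The inertia tensor

For horizontal $\xi$, let $\partial_\xi$ denote differentiation with respect to $u$ in the direction $\xi$, at fixed $x$ and $Du$.

**Definition.** The *inertia tensor* is the horizontal bilinear form

$$J(\xi,\xi')=-u_i\,\xi'_j\,\partial_\xi T_0^{ij}-A^{ij}\xi_i\xi'_j .$$

It is *positive* if $J(\xi,\xi)>0$ for all $\xi\ne0$.

*Special case: $T_0^{ij}=(\rho+p)u^iu^j+pg^{ij}$.* Here $J=(\rho+p)h-A$. For a horizontal unit vector $\xi$,

$$J(\xi,\xi)=T(u+\xi,u+\xi).$$

Positivity of $J$ is therefore exactly the strict null energy condition.

Let $u$ be a $C^2$ solution, and choose the frame $X_\alpha$ to depend smoothly on $(x,u)$. A variation $\xi=\varphi^\alpha X_\alpha$ of $u$ changes $T$ by

$$-\mathcal C[\mathcal D\xi]+\partial_\xi T .$$

In its divergence, write $D_i=h_i^kD_k-u_iD_u$. The first term is horizontal and produces only horizontal derivatives of $\xi$. The second produces the derivative along $u$, with coefficient $-u_i\partial_\xi T^{ij}$.

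Differentiating $u_iA^{ij}=0$ gives $u_i\partial_\xi A^{ij}=-\xi_iA^{ij}$. The horizontal part of that coefficient is thus $J$. The term with $K$ in (1) adds no derivative along $u$.

With $X_0=u^i\partial_i$, the linearized Navier–Stokes operator is therefore

$$\mathcal P+b^\alpha X_\alpha+b_0,\qquad \mathcal P=X_\alpha^*\mathcal C^{\alpha\beta}X_\beta+JX_0 .\tag{10}$$

The coefficients $X_0,X_\alpha,\mathcal C$ are $C^2$, while $J,b^\alpha$ are $C^1$ and $b_0$ is continuous.

### 4.2 A linear regularity statement

The following proof uses elliptic regularization, in the manner of Kohn and Nirenberg [16]. We write $X=(X_1,\dots,X_m)$ and take adjoints with respect to Lebesgue measure.

**Proposition 4.** *On the torus $\mathbb T^n$, let $X_0,\dots,X_m$ be a $C^2$ frame. Let $\mathcal C\in C^2$ satisfy (9), and let $J\in C^1$ be positive. Let $\Phi\in L^2$.*

*(a) If $\mathcal P\Phi=f_0+X_\alpha^*f_\alpha$ with $f_0,f_\alpha\in L^2$, then $X\Phi\in L^2$.*

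*(b) If $\mathcal P\Phi\in L^2$, then $\Phi\in H^1$.*

*Proof.* For $0<\varepsilon\le1$ and $\kappa\ge1$, put

$$\mathcal P_\varepsilon=\mathcal P+\kappa-\varepsilon\Delta,\qquad\mathcal Y=\|X\varphi\|^2+\varepsilon\|\nabla\varphi\|^2+\kappa\|\varphi\|^2 .$$

*Step 1: energy estimate.* Since $m\ge2$,

$$|\sigma(Z)|^2\ge\tfrac12|Z|^2+\tfrac12\big(\operatorname{tr}Z^2-(\operatorname{tr}Z)^2\big).$$

Take $Z=X\varphi$ and integrate the last bracket by parts. Its second derivatives combine into commutators $[X_\alpha,X_\beta]$. The result has the form $\int\varphi\cdot B^i\partial_i\varphi$ with $B^i\in C^1$, and is $O(\|\varphi\|_{1/2}^2)$. The same bound holds for $\langle JX_0\varphi,\varphi\rangle$. Thus, for $\varphi\in H^1$,

$$c\,\mathcal Y\le\langle\mathcal P_\varepsilon\varphi,\varphi\rangle+C\|\varphi\|_{1/2}^2 .\tag{11}$$

*Step 2: gain of one derivative.* Let $\varphi\in H^2$, and pair $\mathcal P_\varepsilon\varphi$ with $X_0\varphi$. By the symmetry of $\mathcal C$,

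$$\int\mathcal C[X\varphi,XX_0\varphi]=\tfrac12\int X_0\big(\mathcal C[X\varphi,X\varphi]\big)+O(\|X\varphi\|\|\varphi\|_1)=O(\|X\varphi\|\|\varphi\|_1).$$

The terms with $\kappa$ and $\varepsilon$ are $O(\mathcal Y)$, after integration by parts. The term with $J$ is at least $c\|X_0\varphi\|^2$. Since $X_0,\dots,X_m$ is a frame, we obtain

$$\|\varphi\|_1^2\le C(\|\mathcal P_\varepsilon\varphi\|^2+\mathcal Y),$$

with $C$ independent of $\varepsilon$ and $\kappa$.

On the other hand, use $\|\varphi\|_{1/2}^2\le\|\varphi\|\|\varphi\|_1$ and $\|\varphi\|^2\le\mathcal Y/\kappa$ in (11). This gives

$$\mathcal Y\le C\kappa^{-1}(\|\mathcal P_\varepsilon\varphi\|+\|\varphi\|_1)^2 .$$

Fixing $\kappa$ large, we conclude that $\|\varphi\|_1\le C\|\mathcal P_\varepsilon\varphi\|$.

Next pair $\mathcal P_\varepsilon\varphi$ with $-\Delta\varphi$. Because $\mathcal C\ge0$, the result is at least $\varepsilon\|\Delta\varphi\|^2-C\|\varphi\|_1\|\varphi\|_2$. Hence, uniformly in $\varepsilon$,

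$$\|\varphi\|_1+\varepsilon\|\varphi\|_2\le C\|\mathcal P_\varepsilon\varphi\|.\tag{12}$$

The adjoint has the same form, with $JX_0$ replaced by $-J^{\mathsf T}X_0$ and an additional bounded term of order zero. Using the multiplier $-X_0\varphi$ and enlarging $\kappa$, we obtain (11) and (12) for it too.

*Step 3: existence.* The operator $\mathcal P_\varepsilon:H^2\to L^2$ is strongly elliptic, and so has index zero. By (12) it has an inverse $R_\varepsilon$.

Both $R_\varepsilon$ and $R_\varepsilon^*$ are uniformly bounded from $L^2$ to $H^1$. By duality and interpolation, they are uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. Estimate (11) for the adjoint then gives

$$\|XR_\varepsilon^*f\|\le C\|f\|_{-1/2}.$$

The dual estimate is $\|R_\varepsilon X_\alpha^*f_\alpha\|_{1/2}\le C\sum\|f_\alpha\|$. One more use of (11) yields

$$\|XR_\varepsilon X_\alpha^*f_\alpha\|\le C\sum\|f_\alpha\|.$$

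A weak limit as $\varepsilon\to0$ now gives a solution of

$$(\mathcal P+\kappa)\Psi=f_0+\kappa\Phi+X_\alpha^*f_\alpha$$

with $\Psi,X\Psi\in L^2$. If all $f_\alpha=0$ for $\alpha\ge1$, then $\Psi\in H^1$.

*Step 4: uniqueness.* The difference $\Phi_0=\Phi-\Psi$ lies in $L^2$ and solves $(\mathcal P+\kappa)\Phi_0=0$. For $f\in L^2$, test this equation with $\psi_\varepsilon=R_\varepsilon^*f\in H^2$:

$$\langle\Phi_0,\ f+\varepsilon\Delta\psi_\varepsilon\rangle=0 .$$

By (12), $\varepsilon\Delta\psi_\varepsilon$ is bounded in $L^2$ and tends to zero in $H^{-1}$. It therefore tends weakly to zero in $L^2$. Hence $\Phi_0=0$, which proves (a) and (b). ∎

### 4.3 Smoothness of solutions

**Theorem 3.** *Let the viscosity tensor satisfy (9), and let the affine connections be arbitrary. Every $C^2$ solution $u$ of the generalized Navier–Stokes equation is $C^\infty$ on the open set where its inertia tensor is positive.*

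*Proof.* Work near a point $x_0$ of this set, and parametrize $u$ by $v\in\mathbb R^m$. Let $\Theta(x,v)$ be the invertible matrix that converts a variation of $v$ into its frame components. The equation has the form

$$\mathcal E(v)=-\mathcal A^{ij}(x,v)\,\partial_i\partial_jv+\mathcal F(x,v,\partial v)=0,\qquad\mathcal A^{ij}=X_\alpha^i\,\mathcal C^{\alpha\beta}X_\beta^j\,\Theta ,$$

where $\mathcal A$ and $\mathcal F$ are smooth in their arguments. Its linearization $\mathcal E'$ is the operator (10) composed with $\Theta$.

Outside a small ball, interpolate the coefficients of $\mathcal P$ to their values at $x_0$ by a cut-off. This extends $\mathcal P$ to a torus and preserves the assumptions of Proposition 4.

Suppose that $v\in C^2\cap H^s_{\rm loc}$ in the ball, for an integer $s\ge2$. This is true for $s=2$. For a multi-index $I$ with $|I|=s$, differentiation gives

$$\mathcal E'[\partial^Iv]=\sum_lI_l\,(\partial_l\mathcal A^{ij})\,\partial_i\partial_j\partial^{I-e_l}v+r_I .\tag{13}$$

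Here $\partial_l\mathcal A^{ij}$ is the total derivative. Each term of $r_I$ is a bounded function times a product of derivatives of $\partial^2v$ whose orders sum to at most $s-2$. Since $\partial^2v\in L^\infty\cap H^{s-2}$ locally, the Gagliardo–Nirenberg inequalities give $r_I\in L^2_{\rm loc}$.

To justify (13) in distributions, mollify $v$. The mollifications converge locally in $C^2$ and $H^s$, and the remainders stay bounded in $L^2$.

The main point is that every term of $\partial_l\mathcal A^{ij}$ retains at least one undifferentiated factor $X_\alpha^i$ or $X_\beta^j$. The sum in (13) therefore contains only *horizontal* derivatives of the $\partial^{I'}v$, $|I'|=s$, with $C^1$ coefficients. For $\Phi_I=\Theta\,\partial^Iv\in L^2_{\rm loc}$, we obtain

$$\mathcal P\Phi_I=\sum_{|I'|=s}b^\alpha_{II'}X_\alpha\Phi_{I'}+\widetilde r_I,\qquad b^\alpha_{II'}\in C^1,\quad\widetilde r_I\in L^2_{\rm loc}.$$

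Let $\chi$ be any cut-off in the ball. The commutator $[\mathcal P,\chi]$ also contains only first horizontal derivatives with $C^1$ coefficients, and terms of order zero. Moving these coefficients under $X_\alpha$ shows that

$$\mathcal P(\chi\Phi_I)=f_0+X_\alpha^*f_\alpha,\qquad f_0,f_\alpha\in L^2 .$$

Proposition 4(a) gives $X\Phi_I\in L^2_{\rm loc}$ for all $|I|=s$. It follows that $\mathcal P(\chi\Phi_I)\in L^2$, and Proposition 4(b) gives $\Phi_I\in H^1_{\rm loc}$.

Thus $v\in H^{s+1}_{\rm loc}$ in the same ball. Induction and the Sobolev embedding theorem complete the proof. ∎

*Special case: Landau–Lifshitz fluids without particle diffusion.* Under the strict null energy condition, a $C^2$ velocity is smooth on every open set of space-time on which the density, pressure and viscosities are smooth. No smallness assumption is needed.

*Remark.* Positivity of $J$ cannot be weakened to $J\ge0$. In Minkowski space take $K=F=0$, constant $p$, and $\rho+p=0$. Let $z(\tau)$ be a timelike curve, parametrized by proper time, that is $C^3$ but not $C^4$. Near it define Born's rigid motion by

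$$g\big(x-z(\tau(x)),\dot z(\tau(x))\big)=0,\qquad u(x)=\dot z(\tau(x)).$$

Then $u$ is $C^2$ but not $C^3$. It is constant on the hyperplanes orthogonal to it, so $\mathcal Du=0$ and $A=0$. It solves (1) with $J=0$.

## 5. Conclusion

The following properties of the equations of [1] have been established for arbitrary affine connections and a Lorentzian metric.

(a) Every flow with nowhere vanishing vorticity satisfies Korn's inequality with constant $10/3+\varepsilon$. The value $10/3$ is optimal for vorticity of rank two, and hence for $n=3,4$. If the vorticity is allowed to vanish, the inequality can fail altogether.

(b) For such flows, the isotropic Navier–Cauchy operator is maximally hypoelliptic exactly outside the explicit set $\Sigma_x$. For $n=4$, the exceptional moduli are

$$-(3\mu+\eta)\le\lambda+2\mu\le\frac{\mu(3\mu+\eta)}{3\mu+4\eta}.$$

Above this interval, the Dirichlet problem obeys the Fredholm alternative and is uniquely solvable on small domains.

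(c) Classical solutions of the nonlinear Navier–Stokes equation are smooth wherever the inertia tensor is positive, with or without rotation.
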